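\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,dsfont,esint}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathds 1}
\newcommand{\Lat}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\per}{\mathrm{per}}
\newcommand{\re}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eF}{\varepsilon_F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\VTr}{\operatorname{\underline{Tr}}}

\begin{document}

\title{An elementary proof of the exponential convergence of supercell
calculations in the reduced Hartree-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
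\maketitle

\begin{abstract}
This note deals with the finite-size error in the reduced Hartree-Fock (rHF)
description of an insulating crystal. Gontier and Lahbabi showed that the
energy per unit cell, the density and the mean-field Hamiltonian of a supercell
of size $L$ converge exponentially fast in $L$. We give a short proof of their
theorem, under the same hypotheses. It rests on the Gaussian bound for the heat
kernel, one explicit polynomial, and the convexity of the energy. It uses
neither the Bloch transform nor complex analysis.
\end{abstract}

\section{Introduction}

Electronic structure codes cannot treat an infinite crystal directly. They
replace it by a \emph{supercell}, a torus made of $L^3$ unit cells, or
equivalently they sample the Brillouin zone on a regular
grid~\cite{MP}. For insulators, small values of $L$ already give accurate
results. A natural setting in which to explain this is the reduced Hartree-Fock
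(rHF) model, whose periodic version was derived by Catto, Le~Bris and
Lions~\cite{CLL}.

Let $I_L$ be the rHF ground state energy of the supercell, and $I_\per$ the
energy per unit cell of the crystal. Canc\`es, Deleurence and Lewin~\cite{CDL}
established that $L^{-3}I_L\to I_\per$. For insulators, Gontier and
Lahbabi~\cite{GL} obtained the rate
\begin{equation}\label{eq:intro}
  \forall L\in\N^*,\qquad \left|L^{-3}I_L-I_\per\right|\le C\re^{-\alpha L},
\end{equation}
together with the same estimate, in the uniform norm, for the density and the
mean-field potential. To our knowledge theirs is the only proof available; see
the survey~\cite{GLO}, and~\cite{CEGLL} for related work on Brillouin zone
quadrature. It continues the Bloch fibers of the Fermi projector to a complex
strip, bounds them in Schatten norms, and compares integrals with Riemann sums.
The nonlinear part then starts from the convergence theorem of~\cite{CDL}, which
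provides a gap for the supercell Hamiltonian, and ends with a resolvent
bootstrap from $L^2$ to $L^\infty$.

The aim of this note is to prove the same theorem without any of these
ingredients. We rely on two observations.
\begin{itemize}
\item Thanks to the gap, the Fermi projector of $H$ is exponentially close to a
polynomial of degree $O(n)$ in $\re^{-H}$, with coefficients of size
$\re^{O(n)}$. Up to times $O(n)$, the heat kernel distinguishes the torus from
$\R^3$ only through terms of size $\re^{-cL^2/n}$. It suffices to take for $n$ a
small multiple of $L$. The same computation covers a perturbation of the
potential.
\item When the supercell energy is expanded around the density \emph{of the
infinite crystal}, a single trial state gives both bounds in~\eqref{eq:intro},
and the convergence of the density in the Coulomb norm. The gap of the supercell
Hamiltonian is then a consequence instead of a prerequisite.
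\end{itemize}

These ideas have predecessors. Spectra of finite covers were compared with that
of the infinite cover by Donnelly~\cite{Donnelly}, by means of heat kernels, and
by L\"uck~\cite{Luck}, by means of polynomials. Clair and Whyte~\cite{CW} showed
that L\"uck's method gives exponential bounds for combinatorial Laplacians with
a gap at zero. Polynomial approximation of the Fermi projector is also a
standard way to prove locality in discrete electronic models~\cite{BBR,TCO}. Our
polynomial is a primitive of Landau's kernel~\cite{Landau}. The trial state is
one of the two used in~\cite{GL}, where the energy is expanded around the
supercell minimizer, and lower bounds obtained by linearizing a convex
functional appear for instance in~\cite{BCD}. What is new here is the way these
tools are combined.

The models are described in Section~\ref{sec:models} and the results are stated
in Section~\ref{sec:results}. Section~\ref{sec:heat} contains the facts we need
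about heat kernels. We treat the linear problem in Section~\ref{sec:linear}, and
the rHF problem in Section~\ref{sec:nonlinear}.

\section{Presentation of the two models}\label{sec:models}

Let $\Lat=\Z a_1+\Z a_2+\Z a_3$ be a lattice of $\R^3$, with dual lattice
$\Lat^*$ and unit cell $\Gamma=\{\sum_j s_ja_j,\ -\frac12\le s_j<\frac12\}$. We
write $\ell$ for the length of a shortest nonzero vector of $\Lat$. For
$L\in\N^*$ we set $\Gamma_L=L\Gamma\supset\Gamma$, and $L^p_\per(\Gamma_L)$ is
the space of $L\Lat$-periodic functions that are locally in $L^p$. The nuclei
are given by a real function $\mu_\per\in L^2_\per(\Gamma)$, of charge
$N:=\int_\Gamma\mu_\per>0$. All potentials are real-valued.

\subsection{The rHF model on a supercell}

Let $c_k(f)=\fint_{\Gamma_L}f(x)\re^{-\mathrm ik\cdot x}\rd x$, for
$k\in L^{-1}\Lat^*$, be the Fourier coefficients of a real function
$f\in L^2_\per(\Gamma_L)$. Its Coulomb potential and its Coulomb energy are
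\[
  f*G_L:=4\pi\sum_{k\ne0}\frac{c_k(f)}{|k|^2}\re^{\mathrm ik\cdot x},
  \qquad
  D_L(f):=\int_{\Gamma_L}(f*G_L)f=4\pi|\Gamma_L|\sum_{k\neq0}\frac{|c_k(f)|^2}{|k|^2}.
\]
The potential is bounded, since $\sum_{k\neq0}|k|^{-4}<\infty$. If $f$ is
$\Lat$-periodic, then $f*G_L=f*G_1$ and $D_L(f)=L^3D_1(f)$.

Let $\Delta_L$ be the Laplacian on $L^2_\per(\Gamma_L)$, and let $\cP_L$ be the
set of operators $0\le\gamma\le1$ on this space such that
$\Tr\gamma+\Tr(-\Delta_L\gamma)<\infty$. If
$\gamma=\sum_in_i|u_i\rangle\langle u_i|\in\cP_L$, its density
$\rho_\gamma=\sum_in_i|u_i|^2$ satisfies
$|\nabla\sqrt{\rho_\gamma}|^2\le\sum_in_i|\nabla u_i|^2$ by the Cauchy-Schwarz
inequality. This gives the Hoffmann-Ostenhof inequality~\cite{HO}
\begin{equation}\label{eq:HO}
  \int_{\Gamma_L}|\nabla\sqrt{\rho_\gamma}|^2\le\Tr(-\Delta_L\gamma),
\end{equation}
so that $\rho_\gamma\in L^2_\per(\Gamma_L)$. The supercell problem is
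\[
  I_L:=\inf\left\{\cE_L(\gamma),\ \gamma\in\cP_L,\ \Tr\gamma=NL^3\right\},
  \qquad
  \cE_L(\gamma):=\tfrac12\Tr(-\Delta_L\gamma)+\tfrac12D_L(\rho_\gamma-\mu_\per).
\]
We take for granted that it is well posed, in the following sense
(see~\cite[Theorem~4]{CDL} and~\cite[Section~2.1]{GL}). There is a minimizer
$\gamma_{L,0}$. All minimizers have the same density $\rho_{L,0}$, which is
$\Lat$-periodic. With
\[
  V_{L,0}:=(\rho_{L,0}-\mu_\per)*G_1,\qquad H_{L,0}:=-\tfrac12\Delta_L+V_{L,0},
\]
there is $\eF^L\in\R$ such that
\begin{equation}\label{eq:EL}
  \1(H_{L,0}<\eF^L)\le\gamma_{L,0}\le\1(H_{L,0}\le\eF^L).
\end{equation}
These facts concern a fixed $L$. They come from the direct method, the strict
convexity and translation invariance of $D_L$, and the first-order optimality
condition.

\subsection{The rHF model for the infinite crystal}

If $A$ is a locally trace-class operator on $L^2(\R^3)$ that commutes with
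$\Lat$-translations, its trace per unit cell is
$\VTr(A):=\Tr(\1_\Gamma A\1_\Gamma)=\int_\Gamma\rho_A$. Let $\cP_\per$ be the
set of such operators with $0\le\gamma\le1$ and
$\VTr(-\Delta\gamma):=\sum_j\VTr(P_j\gamma P_j)<\infty$, where
$P_j=-\mathrm i\partial_{x_j}$. We set
\[
  I_\per:=\inf\left\{\tfrac12\VTr(-\Delta\gamma)+\tfrac12D_1(\rho_\gamma-\mu_\per),
  \ \gamma\in\cP_\per,\ \VTr(\gamma)=N\right\}.
\]
By~\cite{CLL} and~\cite[Theorem~1]{CDL} (see also~\cite[Section~2.2]{GL}), this
problem has a unique minimizer $\gamma_0$. Its density $\rho_0$ lies in
$L^2_\per(\Gamma)$, and for some Fermi level $\eF$,
\[
  \gamma_0=\1(H_0\le\eF),\qquad H_0:=-\tfrac12\Delta+V_0,\qquad
  V_0:=(\rho_0-\mu_\per)*G_1 .
\]
As in~\cite{GL}, the crystal is supposed to be insulating:
\[
  \boxed{\textbf{(A1)}\quad\text{There is $g>0$ such that }
  \operatorname{dist}(\eF,\sigma(H_0))\ge g.}
\]
We will use the familiar formula
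\begin{equation}\label{eq:ibp}
  \VTr(H_0\gamma_0)=\tfrac12\VTr(-\Delta\gamma_0)+\int_\Gamma V_0\rho_0 .
\end{equation}
To check it, sum the identity
$\frac14\Delta|u|^2=\frac12|\nabla u|^2+V_0|u|^2-\operatorname{Re}(\overline uH_0u)$
over an orthonormal basis of the range of $\gamma_0$. The three series on the
right converge in $L^1_{\rm loc}$ to periodic densities, because
$\gamma_0\in\cP_\per$ and $\gamma_0H_0^2\gamma_0\le C\gamma_0$. The left side
sums to $\frac14\Delta\rho_0$, whose mean is zero.

\section{Main results}\label{sec:results}

We begin with a linear estimate, proved in Section~\ref{sec:linear}. It compares
the whole space with a supercell, and allows the two potentials to differ.

\begin{proposition}[The linear model]\label{prop:lin}
Let $V\in L^\infty_\per(\Gamma)$, $\eF\in\R$ and $g>0$ be such that
$H=-\frac12\Delta+V$, acting on $L^2(\R^3)$, satisfies
$\operatorname{dist}(\eF,\sigma(H))\ge g$. There are $C>0$ and $\beta\in(0,1)$,
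depending only on $\Lat$, $\|V\|_{L^\infty}$, $g$ and $\eF$, with the following
property. Let $L\in\N^*$, let $V'\in L^\infty_\per(\Gamma)$ satisfy
$\eta:=\|V'-V\|_{L^\infty}\le g/2$, and let $H'=-\frac12\Delta_L+V'$ act on
$L^2_\per(\Gamma_L)$. Then $\operatorname{dist}(\eF,\sigma(H'))\ge g-\eta$. The
projectors $\gamma=\1(H<\eF)$ and $\gamma'=\1(H'<\eF)$ have bounded
$\Lat$-periodic densities, and
\begin{equation}\label{eq:lin}
  \|\rho_{\gamma'}-\rho_\gamma\|_{L^\infty}
  +\left|L^{-3}\Tr(H'\gamma')-\VTr(H\gamma)\right|
  \le C\left(\re^{-L}+\eta\right)^\beta .
\end{equation}
\end{proposition}

The case $V'=V$ is the linear result of~\cite{GL}. Two applications of the
proposition, in Section~\ref{sec:nonlinear}, give the main theorem of that
paper.

\begin{theorem}[The rHF model, Gontier and Lahbabi~\cite{GL}]\label{th:main}
Assume {\bf (A1)}, and let $H_L:=-\frac12\Delta+V_{L,0}$ act on $L^2(\R^3)$.
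There are $C>0$ and $\alpha>0$ such that, for every $L\in\N^*$,
\begin{align}
  \left|L^{-3}I_L-I_\per\right|&\le C\re^{-\alpha L}
     &&\text{(energy per unit cell)},\label{eq:energy}\\
  \|\rho_{L,0}-\rho_0\|_{L^\infty}&\le C\re^{-\alpha L}
     &&\text{(density)},\label{eq:density}\\
  \|H_L-H_0\|_{\mathcal B(L^2(\R^3))}&\le C\re^{-\alpha L}
     &&\text{(mean-field Hamiltonian)}.\label{eq:ham}
\end{align}
\end{theorem}

\begin{remark}
The theorem, here as in~\cite{GL}, does not specify $\alpha$, and we have not
tried to optimize it. For a small gap, our $\beta$ is of order $g^2$, whereas
the analytic method of~\cite{GL} gives an exponent of order $g$ for the linear
model.
\end{remark}

\section{Heat kernel and supercell heat kernel}\label{sec:heat}

Let $\Phi_t(x)=(2\pi t)^{-3/2}\re^{-|x|^2/(2t)}$, so that
$\Phi_s*\Phi_t=\Phi_{s+t}$. For $V\in L^\infty_\per(\Gamma)$, we consider
$H=-\frac12\Delta+V$ on $L^2(\R^3)$ and $H^L=-\frac12\Delta_L+V$ on
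$L^2_\per(\Gamma_L)$. The two lemmas of this section are classical.

\begin{lemma}\label{lem:heat}
Assume $0\le V\le M$, and let $t>0$. There is a kernel $k_t$, with
$0\le k_t(x,y)\le\Phi_t(x-y)$, such that both $\re^{-tH}$ and $\re^{-tH^L}$ are
given, on their respective spaces, by
$f\mapsto\int_{\R^3}k_t(\cdot,y)f(y)\rd y$. If $k'_t$ is the kernel associated
with another periodic potential $0\le V'\le M$, then
\[
  |k'_t(x,y)-k_t(x,y)|\le t\,\|V'-V\|_{L^\infty}\,\Phi_t(x-y).
\]
\end{lemma}

\begin{proof}
On both spaces, the free semigroup is the convolution with $\Phi_t$ over $\R^3$.
We write $V=M-W$ with $0\le W\le M$, and iterate Duhamel's formula with respect
to the bounded perturbation $W$. On both spaces, this gives the same kernel
\[
  k_t(x,y)=\re^{-Mt}\sum_{m\ge0}\ \int_{0<t_1<\dots<t_m<t}\ \int_{(\R^3)^m}\
  \prod_{i=1}^mW(x_i)\ \prod_{i=0}^m\Phi_{t_{i+1}-t_i}(x_i-x_{i+1})\
  \prod_{i=1}^m\rd x_i\rd t_i,
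\]
where $(t_0,x_0)=(0,x)$ and $(t_{m+1},x_{m+1})=(t,y)$. Without the factor
$\prod_iW(x_i)$, the $m$-th integral equals $\Phi_t(x-y)\,t^m/m!$. This factor
lies in $[0,M^m]$, and it changes by at most $mM^{m-1}\|V'-V\|_{L^\infty}$ when
$V$ is replaced by $V'$. Both bounds follow by summing over $m$.
\end{proof}

\begin{lemma}\label{lem:spec}
For every $L\in\N^*$, we have $\sigma(H^L)\subset\sigma(H)$.
\end{lemma}

\begin{proof}
The operator $H^L$ has compact resolvent. Let $H^Lu=\lambda u$ with $u\neq0$,
and view $u$ as a periodic function on $\R^3$. Take $\chi\in C^\infty_c(\R^3)$
equal to $1$ near the origin, and $\chi_\epsilon(x)=\chi(\epsilon x)$. As
$\epsilon\to0$, the $L^2(\R^3)$ norm of $\chi_\epsilon u$ is at least
$c\,\epsilon^{-3/2}$, while that of
$(H-\lambda)(\chi_\epsilon u)=-\nabla\chi_\epsilon\cdot\nabla u-\frac12u\Delta\chi_\epsilon$
is $O(\epsilon^{-1/2})$. Hence $\lambda\in\sigma(H)$.
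\end{proof}

\section{Proof of Proposition~\ref{prop:lin}: the linear problem}\label{sec:linear}

In this section, $C$ denotes constants that depend only on $\Lat$,
$\|V\|_{L^\infty}$, $g$ and $\eF$. Since $\|H'-H^L\|=\eta$,
Lemma~\ref{lem:spec} gives $\operatorname{dist}(\eF,\sigma(H'))\ge g-\eta\ge g/2$.

Adding the constant $c=\|V\|_{L^\infty}+g/2$ to $V$, $V'$ and $\eF$ does not
change $\gamma$ and $\gamma'$. It changes the energy difference
in~\eqref{eq:lin} by $c\int_\Gamma(\rho_{\gamma'}-\rho_\gamma)$, which is
controlled by the density term. We may therefore assume $V,V'\ge0$. We may also
assume $\eF>0$, since otherwise $\gamma$ and $\gamma'$ vanish. We set
$\theta:=\re^{-\eF}\in(0,1)$.

\subsection{Approximation of the step function}

\begin{lemma}\label{lem:poly}
For every $n\in\N^*$, there is a polynomial $p_n(s)=\sum_{j=1}^{2n-1}b_js^j$
such that $\sum_j|b_j|\le n3^n$ and
\[
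  \forall s\in[0,1],\qquad
  |p_n(s)-\1(s>\theta)|\le\frac{ns}{\theta}\,\re^{-(n-1)(s-\theta)^2}.
\]
\end{lemma}

\begin{proof}
We take
\[
  p_n(s)=\frac1Z\int_0^sq,\qquad q(u)=\left(1-(u-\theta)^2\right)^{n-1},\qquad Z=\int_0^1q .
\]
Since $q(u)\ge(1-|u-\theta|)^{n-1}$, we have
$Z\ge\big(\int_0^\theta+\int_0^{1-\theta}\big)(1-v)^{n-1}\rd v\ge\int_0^1(1-v)^{n-1}\rd v=1/n$.
The absolute values of the coefficients of $1-(u-\theta)^2$ add up to
$3-(1-\theta)^2\le3$, whence the bound on $\sum_j|b_j|$. The function $q$ is
nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,1]$. Therefore
$0\le p_n(s)\le ns\,q(s)$ if $s\le\theta$, and
$0\le1-p_n(s)\le nq(s)\le n(s/\theta)q(s)$ if $s>\theta$. Finally,
$q(s)\le\re^{-(n-1)(s-\theta)^2}$.
\end{proof}

\subsection{Local spectral measures}

Fix a Borel set $B\subset\Gamma$ of positive measure. We regard it as a subset
of $\R^3$, and also of the torus $\R^3/L\Lat$. We define two positive measures on
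$[0,\infty)$ by
\[
  \nu(S):=\frac1{|B|}\Tr\big(\1_B\1_S(H)\1_B\big),\qquad
  \nu'(S):=\frac1{|B|}\Tr\big(\1_B\1_S(H')\1_B\big).
\]
Both vanish on $(\eF-g/2,\eF+g/2)$. None of the constants below depends on $B$.

\begin{lemma}\label{lem:laplace}
For all $t\ge1$,
\[
  \int\re^{-t\lambda}\rd(\nu+\nu')\le C
  \qquad\text{and}\qquad
  \left|\int\re^{-t\lambda}\rd(\nu'-\nu)\right|\le\eta+C\re^{-\ell^2L^2/(4t)} .
\]
\end{lemma}

\begin{proof}
Let $k=k_{t/2}$ and $k'=k'_{t/2}$ be as in Lemma~\ref{lem:heat}. The kernel of
$\re^{-tH'/2}$ on the torus is $\sum_{R\in\Lat}k'(x,y+LR)$. Computing the
Hilbert-Schmidt norms of $\1_B\re^{-tH/2}$ and $\1_B\re^{-tH'/2}$, we get
\begin{align*}
  \int\re^{-t\lambda}\rd\nu&=\fint_B\int_{\R^3}k(x,y)^2\rd y\rd x\ \le\ \Phi_t(0)\ \le\ 1,\\
  \int\re^{-t\lambda}\rd\nu'&=\fint_B\int_{\Gamma_L}\Big(\sum_{R\in\Lat}k'(x,y+LR)\Big)^2\rd y\rd x
  =\sum_{R\in\Lat}\fint_B\int_{\R^3}k'(x,y)\,k'(x,y+LR)\rd y\rd x .
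\end{align*}
We have $|k'^2-k^2|\le t\eta\,\Phi_{t/2}(x-y)^2$, so the term $R=0$ differs from
$\int\re^{-t\lambda}\rd\nu$ by at most $t\eta\,\Phi_t(0)\le\eta$. The other
terms are nonnegative. Since $L^2|R|^2\ge\frac12(\ell^2L^2+|R|^2)$ for $R\ne0$,
their sum is at most
\[
  \sum_{R\neq0}\Phi_t(LR)\le\re^{-\ell^2L^2/(4t)}\sum_{R\in\Lat}t^{-3/2}\re^{-|R|^2/(4t)} .
\]
The last sum is bounded uniformly in $t\ge1$, by comparison with a Gaussian
integral. This proves the second estimate, and the first one follows.
\end{proof}

Taking $t=1$, we obtain
\begin{equation}\label{eq:apriori}
  (\nu+\nu')\big([0,\eF)\big)\le\theta^{-1}\int\re^{-\lambda}\rd(\nu+\nu')\le C .
\end{equation}
Now $\nu([0,\eF))=\fint_B\rho_\gamma$ and $\nu'([0,\eF))=\fint_B\rho_{\gamma'}$.
Both densities are $\Lat$-periodic, because $H$ and $H'$ commute with
$\Lat$-translations. As $B$ is arbitrary, both are bounded by $C$. For the same
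reason of periodicity, the choice $B=\Gamma$ gives
\begin{equation}\label{eq:firstmoment}
  L^{-3}\Tr(H'\gamma')-\VTr(H\gamma)=|\Gamma|\int_{[0,\eF)}\lambda\rd(\nu'-\nu).
\end{equation}
In particular, the left side of~\eqref{eq:lin} is always at most $C$.

\subsection{Convergence of the density and of the energy}

We set
\[
  r:=\re^{-L}+\eta,\qquad \kappa:=\min\left(\frac\ell4,\frac12\right),\qquad
  n:=\left\lfloor\kappa\log\frac1r\right\rfloor .
\]
If $n\le0$, then $r\ge\re^{-1/\kappa}$ and~\eqref{eq:lin} follows from the bound
just obtained. Assume $n\ge1$. Then $r<1$, $n\le\ell L/4$ and
$\eta\le\re^{-2n}$, so Lemma~\ref{lem:laplace} yields
\begin{equation}\label{eq:moments}
  \forall t\in[1,2n],\qquad\left|\int\re^{-t\lambda}\rd(\nu'-\nu)\right|\le C\re^{-2n}.
\end{equation}
For $h\in[0,1]$, consider
\[
  F(h):=\int_{[0,\eF)}\re^{-h\lambda}\rd(\nu'-\nu)
  =\int\re^{-h\lambda}\,\1(\re^{-\lambda}>\theta)\rd(\nu'-\nu).
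\]
On the supports of $\nu$ and $\nu'$, the gap ensures that
$|\re^{-\lambda}-\theta|\ge\delta:=\theta(1-\re^{-g/2})\in(0,1)$. We replace
$\1(\re^{-\lambda}>\theta)$ by $p_n(\re^{-\lambda})$. By Lemma~\ref{lem:poly},
Lemma~\ref{lem:laplace} and~\eqref{eq:moments},
\begin{align*}
  |F(h)|&\le\frac n\theta\,\re^{-(n-1)\delta^2}\int\re^{-\lambda}\rd(\nu+\nu')
   +\sum_{j=1}^{2n-1}|b_j|\left|\int\re^{-(j+h)\lambda}\rd(\nu'-\nu)\right|\\
  &\le Cn\left(\re^{-n\delta^2}+3^n\re^{-2n}\right)\le C\re^{-n\delta^2/2},
\end{align*}
where we used $3\re^{-2}<\re^{-1/2}$. With $\beta:=\kappa\delta^2/4$, this reads
\begin{equation}\label{eq:F}
  \forall h\in[0,1],\qquad|F(h)|\le Cr^{2\beta}.
\end{equation}

Since $F(0)=\fint_B(\rho_{\gamma'}-\rho_\gamma)$ and $B$ is arbitrary, we
conclude that $\|\rho_{\gamma'}-\rho_\gamma\|_{L^\infty}\le Cr^{2\beta}$. For
the energy, we take $B=\Gamma$ and $h=r^\beta$. From
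$|\lambda-h^{-1}(1-\re^{-h\lambda})|\le h\lambda^2/2$,~\eqref{eq:apriori}
and~\eqref{eq:F}, we get
\[
  \left|\int_{[0,\eF)}\lambda\rd(\nu'-\nu)\right|\le\frac{|F(0)-F(h)|}h+Ch\le Cr^\beta .
\]
In view of~\eqref{eq:firstmoment}, this proves~\eqref{eq:lin}.\qed

\section{Proof of Theorem~\ref{th:main}: the nonlinear problem}\label{sec:nonlinear}

From now on, $C$ denotes constants independent of $L$. For each $L$, the left
sides of~\eqref{eq:energy}--\eqref{eq:ham} are finite. Indeed, $\rho_0$ is
bounded by Proposition~\ref{prop:lin}, and by~\eqref{eq:EL}, $\gamma_{L,0}$ has
finite rank and its range lies in $H^2_\per(\Gamma_L)\subset L^\infty$. It is
therefore enough to consider large $L$.

\subsection*{Step 1: \textit{The energy per unit cell}}

Let $H^L:=-\frac12\Delta_L+V_0$ and $\gamma_L:=\1(H^L<\eF)\in\cP_L$.
Proposition~\ref{prop:lin} with $V=V'=V_0$ gives
\begin{equation}\label{eq:frozen}
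  \|\rho_{\gamma_L}-\rho_0\|_{L^\infty}+|d_L|\le C\re^{-\beta L},
  \qquad\text{where}\quad d_L:=L^{-3}\Tr(H^L\gamma_L)-\VTr(H_0\gamma_0).
\end{equation}

We first check that $\gamma_L$ has the right charge. By~\eqref{eq:frozen}, the
integers $m_L:=\Tr\gamma_L$ satisfy $m_L=NL^3+o(1)$. Hence
$m_{L+3}-3m_{L+2}+3m_{L+1}-m_L\to6N$, so $6N$ is an integer. The integers
$6(m_L-NL^3)$ then tend to zero, and $\Tr\gamma_L=NL^3$ for large $L$.

Next, we write $\rho_\gamma-\mu_\per=(\rho_\gamma-\rho_0)+(\rho_0-\mu_\per)$ and
expand the Coulomb energy. The cross term is
$\int_{\Gamma_L}V_0(\rho_\gamma-\rho_0)$. Using~\eqref{eq:ibp}, we find that for
all $\gamma\in\cP_L$,
\begin{equation}\label{eq:square}
  \cE_L(\gamma)-L^3I_\per=L^3d_L+\Tr\big(H^L(\gamma-\gamma_L)\big)+\tfrac12D_L(\rho_\gamma-\rho_0).
\end{equation}
If $\Tr\gamma=\Tr\gamma_L$, the middle term is nonnegative. Indeed, in an
orthonormal eigenbasis $(u_i)$ of $H^L$, with eigenvalues $\lambda_i$, it equals
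$\sum_i(\lambda_i-\eF)\langle u_i,(\gamma-\gamma_L)u_i\rangle$, and each summand
is nonnegative because $0\le\gamma\le1$. We apply~\eqref{eq:square} to the
minimizer $\gamma_{L,0}$ and to the trial state $\gamma_L$, and obtain
\begin{equation}\label{eq:sandwich}
  \tfrac12D_1(\rho_{L,0}-\rho_0)\ \le\ L^{-3}I_L-I_\per-d_L\ \le\ \tfrac12D_1(\rho_{\gamma_L}-\rho_0).
\end{equation}
By~\eqref{eq:frozen}, the right side is at most $C\re^{-2\beta L}$. This
proves~\eqref{eq:energy}, and also
\begin{equation}\label{eq:coulomb}
  D_1(\rho_{L,0}-\rho_0)\le C\re^{-2\beta L}.
\end{equation}

\subsection*{Step 2: \textit{The mean-field Hamiltonian}}

By~\eqref{eq:HO} and Step~1, we have
$\int_\Gamma|\nabla\sqrt{\rho_{L,0}}|^2\le2L^{-3}I_L\le C$. Moreover,
$\int_\Gamma\rho_{L,0}=N$. The embedding
$H^1_\per(\Gamma)\subset L^4_\per(\Gamma)$ then shows that
$f:=\rho_{L,0}-\rho_0$ is bounded in $L^2_\per(\Gamma)$, uniformly in $L$. We
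split the Fourier series of $V_{L,0}-V_0=f*G_1$ at $|k|=K\ge1$, as in the proof
of Agmon's inequality. Since $\sum_{0<|k|\le K}|k|^{-2}\le CK$ and
$\sum_{|k|>K}|k|^{-4}\le C/K$, the Cauchy-Schwarz inequality gives
\[
  \|V_{L,0}-V_0\|_{L^\infty}\le4\pi\sum_{k\in\Lat^*\setminus\{0\}}\frac{|c_k(f)|}{|k|^2}
  \le CK^{1/2}D_1(f)^{1/2}+CK^{-1/2}\|f\|_{L^2(\Gamma)} .
\]
With $K=\re^{\beta L}$ and~\eqref{eq:coulomb}, we arrive at
\begin{equation}\label{eq:pot}
  \|V_{L,0}-V_0\|_{L^\infty}\le C\re^{-\beta L/2}.
\end{equation}
This is~\eqref{eq:ham}, since $H_L-H_0$ is the multiplication by $V_{L,0}-V_0$.

\subsection*{Step 3: \textit{The density}}

For large $L$, the right side of~\eqref{eq:pot} is at most $g/2$. We can then
apply Proposition~\ref{prop:lin} with $V=V_0$ and $V'=V_{L,0}$. For
$\gamma':=\1(H_{L,0}<\eF)$, it gives
\[
  \|\rho_{\gamma'}-\rho_0\|_{L^\infty}\le C\re^{-\beta^2L/2}.
\]
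It remains to see that $\gamma'=\gamma_{L,0}$. The eigenvalues of $H^L$ are at
distance at least $g$ from $\eF$. By the min-max principle, they move by at most
$g/2$ when $H^L$ is replaced by $H_{L,0}$. Hence
$\Tr\gamma'=\Tr\gamma_L=NL^3=\Tr\gamma_{L,0}$. By~\eqref{eq:EL}, we have
$\gamma'\le\gamma_{L,0}$ if $\eF\le\eF^L$, and $\gamma_{L,0}\le\gamma'$
otherwise. Two comparable operators with the same finite trace are equal, so
$\gamma'=\gamma_{L,0}$. This proves~\eqref{eq:density}, and
Theorem~\ref{th:main} holds with $\alpha=\beta^2/2$.\qed

\begin{thebibliography}{99}

\bibitem{BBR} M.~Benzi, P.~Boito, and N.~Razouk.
Decay properties of spectral projectors with applications to electronic
structure. \emph{SIAM Rev.}, 55:3--64, 2013.

\bibitem{BCD} A.~Bordignon, E.~Canc\`es, G.~Dusson, G.~Kemlin, R.A.~Lainez Reyes,
and B.~Stamm. Fully guaranteed and computable error bounds on the energy for
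periodic Kohn-Sham equations with convex density functionals.
arXiv:2409.11769, 2024.

\bibitem{CDL} E.~Canc\`es, A.~Deleurence, and M.~Lewin.
A new approach to the modeling of local defects in crystals: the reduced
Hartree-Fock case. \emph{Commun. Math. Phys.}, 281:129--177, 2008.

\bibitem{CEGLL} E.~Canc\`es, V.~Ehrlacher, D.~Gontier, A.~Levitt, and D.~Lombardi.
Numerical quadrature in the Brillouin zone for periodic Schr\"odinger operators.
arXiv:1805.07144, 2018.

\bibitem{CLL} I.~Catto, C.~Le~Bris, and P.-L.~Lions.
On the thermodynamic limit for Hartree-Fock type models.
\emph{Ann. Inst. H. Poincar\'e (C)}, 18:687--760, 2001.

\bibitem{CW} B.~Clair and K.~Whyte.
Growth of Betti numbers. \emph{Topology}, 42:1125--1142, 2003.

\bibitem{Donnelly} H.~Donnelly.
On the spectrum of towers. \emph{Proc. Amer. Math. Soc.}, 87:322--329, 1983.

\bibitem{GL} D.~Gontier and S.~Lahbabi.
Convergence rates of supercell calculations in the reduced Hartree-Fock model.
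\emph{ESAIM: M2AN}, 50:1403--1424, 2016. arXiv:1507.00316.

\bibitem{GLO} D.~Gontier, J.~Lu, and C.~Ortner.
Thermodynamic limits of electronic systems. arXiv:2309.05118, 2023.

\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof.
``Schr\"odinger inequalities'' and asymptotic behavior of the electron density
of atoms and molecules. \emph{Phys. Rev. A}, 16:1782--1785, 1977.

\bibitem{Landau} E.~Landau.
\"Uber die Approximation einer stetigen Funktion durch eine ganze rationale
Funktion. \emph{Rend. Circ. Mat. Palermo}, 25:337--345, 1908.

\bibitem{Luck} W.~L\"uck.
Approximating $L^2$-invariants by their finite-dimensional analogues.
\emph{Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem{MP} H.J.~Monkhorst and J.D.~Pack.
Special points for Brillouin-zone integrations.
\emph{Phys. Rev. B}, 13:5188--5192, 1976.

\bibitem{TCO} J.~Thomas, H.~Chen, and C.~Ortner.
Rigorous body-order approximations of an electronic structure potential energy
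landscape. arXiv:2106.12572, 2021.

\end{thebibliography}

\end{document}
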